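\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A Short Proof of the Perimeter Formula\\ for the Poisson--Voronoi Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_\eta$ be the Poisson--Voronoi approximation of a Borel set $A\subset\R^d$ at intensity $\lambda$. Reitzner, Spodarev and Zaporozhets deduced from Galerne's theorem on the covariogram that $\lambda^{1/d}\,\E\Vol(A\Delta A_\eta)\to c_d\Per(A)$ if $A$ has finite volume and perimeter. We prove this for every Borel set, starting from the definition of the perimeter: one difference quotient is written as an average in two ways, and Fatou's lemma is applied twice. We also recover their bounds for higher moments from a single recursion.
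\end{abstract}

\noindent
AMS Subject classification: Primary 60D05; secondary 60G55, 26B30.
\newline\noindent
{\em Key words and phrases.} Poisson--Voronoi approximation, nearest neighbour, perimeter, size bias

\section{Introduction}\label{sect:Intro}

Let $A\subset\R^d$, $d\ge1$, be a Borel set, and let $\eta$ be a stationary Poisson point process of intensity $\lambda>0$. Each point of $\eta$ carries a label telling whether it belongs to $A$, and $A$ is to be guessed from these labels. A natural rule gives every location the label of the closest point of $\eta$. If $\upsilon_\eta(y)$ is the Voronoi cell of $y\in\eta$, this rule produces the set
$$
A_\eta=\bigcup_{y\in\eta\cap A}\upsilon_\eta(y),
$$
known as the {\it Poisson--Voronoi approximation} of $A$. Its error is measured by the volume $\Vol(A\Delta A_\eta)$ of the symmetric difference.

The construction goes back to Khmaladze and Toronjadze \cite{KhTo}, and its consistency for bounded Borel sets is due to Penrose \cite{Pen07}. Heveling and Reitzner \cite{HR09} determined the asymptotics of the mean error for convex bodies. Reitzner, Spodarev and Zaporozhets \cite[Theorem 2.1]{RSZ} then showed that
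\begin{equation}\label{eq:RSZ}
\E\Vol(A\Delta A_\eta)=c_d\Per(A)\,\lambda^{-1/d}(1+o(1)),\quad\lambda\to\infty,
\end{equation}
for all sets of finite volume and finite perimeter, with an explicit constant $c_d$. For later work on variances and normal approximation, see \cite{Sch12,ThYu,LRV}.

The proof in \cite{RSZ} uses the Mecke formula to express the mean error through the covariogram of $A$. The analytic part of the work is then done by a theorem of Galerne \cite{Gal11}, who identifies the derivatives of the covariogram with directional variations of $\I_A$ and relates their spherical average to the perimeter. The same theorem is quoted in the recent study \cite{ReSt} of the Delaunay approximation. One could appeal instead to the formula of Bourgain, Brezis and Mironescu \cite{BBM} in the form proved by D\'avila \cite{Dav02}; see also \cite{VSW,BN16}.

Here we prove \eqref{eq:RSZ} without any of these results. The mean error, multiplied by $\lambda^{1/d}$, is the $L^1$ norm of a difference quotient of $\I_A$ along a random vector. The difference quotient of a {\it smoothed} indicator is an average of translates of this quotient, and it is also an average of translates of its own derivative. These two representations give the lower and the upper bound by one and the same step. The proof needs no covariogram, directional variation, vector measure $D\I_A$ or remainder estimate. From the Poisson process it takes only invariance and the probability that a ball is empty.

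The tools themselves are classical. Computing the perimeter by smoothing is De~Giorgi's idea \cite{DeG54}. The use of convolution to decrease integrals of difference quotients is due to E.~Stein, as reported by Brezis \cite{Bre02}, and that argument is the closest relative of ours. Related approximations appear in \cite{Dav02,Gal11,KR18}. Our contribution is to reduce the whole of \eqref{eq:RSZ} to the symmetric inequality \eqref{eq:key} below.

The longest part of \cite{RSZ} concerns higher moments, which are estimated there by summing over partitions and over pairs of overlapping balls. We obtain these estimates from one recursion, based on size biasing. This is a standard device \cite{AGK}, applied to coverage processes by Goldstein and Penrose \cite{GP10}.

\medskip
Section~\ref{sect:Results} contains the statements, and Section~\ref{sect:Prelim} the definition of the perimeter and two short lemmas. Formula \eqref{eq:RSZ} is proved in Section~\ref{sect:Mean}. Section~\ref{sect:Moments} treats the higher moments and is not needed for \eqref{eq:RSZ}.

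\section{Main results}\label{sect:Results}

Write $\kappa_n$ for the volume of the unit ball in $\R^n$, with $\kappa_0=1$, and put
$$
c_d=2d^{-2}\,\Gamma(1/d)\,\kappa_{d-1}\,\kappa_d^{-1-1/d}.
$$
The perimeter $\Per(A)\in[0,\infty]$ is defined in Section~\ref{sect:Prelim}.

\begin{theorem}\label{thm:Mean}
Every Borel set $A\subset\R^d$ satisfies
$$
\lim_{\lambda\to\infty}\lambda^{1/d}\,\E\Vol(A\Delta A_\eta)
=\sup_{\lambda>0}\lambda^{1/d}\,\E\Vol(A\Delta A_\eta)=c_d\Per(A).
$$
In particular, \eqref{eq:RSZ} holds whenever $\Per(A)<\infty$.
\end{theorem}

If $\Per(A)=0$, the second equality shows that both sides of \eqref{eq:RSZ} vanish. For sets of finite volume, the statement about the supremum and the case of infinite perimeter can also be extracted from \cite{Gal11}; here they need no extra argument.

Informally, a location is misclassified when the step $h$ to its nearest point of $\eta$ crosses the boundary of $A$. For a flat piece of boundary with unit area and normal $\nu$, such locations fill a volume $|\langle h,\nu\rangle|$. The mean of this quantity is $c_d\lambda^{-1/d}$, whatever $\nu$ is.

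\medskip
The remaining statements are the moment estimates of \cite[Theorems 2.2, 2.3 and Corollary 2.2]{RSZ}. In them $n\ge2$ is an integer, and the constants depend only on their indices.

\begin{theorem}\label{thm:Vol}
Let $A$ be a Borel set of finite volume. For all sufficiently large $\lambda$,
$$
0\le\E\Vol^n(A_\eta)-\Vol^n(A)\le C_{n,d}\Vol^{n-1}(A)\,\lambda^{-1}.
$$
\end{theorem}

\begin{theorem}\label{thm:Diff}
Let $A$ be a Borel set of finite perimeter. For all sufficiently large $\lambda$,
$$
0\le\E\Vol^n(A\Delta A_\eta)-\big(\E\Vol(A\Delta A_\eta)\big)^n\le C_{n,d}\Per(A)^{n-1}\lambda^{-1-(n-1)/d}.
$$
\end{theorem}

\begin{corollary}\label{cor:Var}
Let $A$ be a Borel set of finite volume and perimeter. For every $\lambda>0$, the variances of $\Vol(A_\eta)$ and $\Vol(A\Delta A_\eta)$ are at most $C_d\Per(A)\lambda^{-1-1/d}$.
\end{corollary}

\section{Preliminaries}\label{sect:Prelim}

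Integrals without a specified domain are taken over $\R^d$, and $\|\cdot\|$ is the Euclidean norm. A {\it test field} is a compactly supported $C^1$ map $\varphi:\R^d\to\R^d$ with $\|\varphi(x)\|\le1$ for all $x$. As in \cite{AFP,Gal11}, the perimeter is\footnote{The definition printed in \cite{RSZ} bounds each coordinate of $\varphi$ separately. The Euclidean norm is the one intended there, since the perimeter of a convex body is stated to be its surface area. With the coordinatewise bound the unit disc would have perimeter $8$.}
$$
\Per(A)=\sup\Big\{\int_A\Div\varphi\,dx\,:\,\varphi\text{ is a test field}\Big\}.
$$
Fix a smooth, even, compactly supported probability density $\rho$, and set
$$
f=\I_A,\qquad \rho_\eps(y)=\eps^{-d}\rho(y/\eps),\qquad f_\eps=f*\rho_\eps\qquad(\eps>0).
$$
The functions $f_\eps$ are smooth, and $f_\eps\to f$ almost everywhere as $\eps\to0$ by Lebesgue's density theorem.

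\begin{lemma}\label{lem:Per}
$\displaystyle\Per(A)=\sup_{\eps>0}\int\|\nabla f_\eps\|\,dx$.
\end{lemma}

\begin{proof}
For a test field $\varphi$, integration by parts and Fubini's theorem give
$$
-\int\langle\nabla f_\eps,\varphi\rangle\,dx=\int f_\eps\Div\varphi\,dx=\int_A\Div(\varphi*\rho_\eps)\,dx.
$$
The supremum of the first expression over $\varphi$ is $\int\|\nabla f_\eps\|\,dx$. The third is at most $\Per(A)$, because $\varphi*\rho_\eps$ is a test field. This proves ``$\ge$''. The second tends to $\int_A\Div\varphi\,dx$ as $\eps\to0$, which proves ``$\le$''.
\end{proof}

Let $N_\eta(x)$ be the point of $\eta$ closest to $x$, with ties broken lexicographically. Ties occur only on countably many hyperplanes. By Fubini's theorem and stationarity, there is almost surely no tie at a given $x$, and then $\I_{A_\eta}(x)=f(N_\eta(x))$. Let $Z$ be a random vector with density $e^{-\kappa_d\|z\|^d}$.

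\begin{lemma}\label{lem:Z}
For every $x$, the vector $N_\eta(x)-x$ has the law of $\lambda^{-1/d}Z$. Moreover, $\E|\langle v,Z\rangle|=c_d\|v\|$ for all $v\in\R^d$.
\end{lemma}

\begin{proof}
Both vectors have rotation invariant laws, and the norm of each exceeds $r$ with probability $e^{-\lambda\kappa_dr^d}$. For the second claim we may take $v$ to be the first basis vector. Polar coordinates then give
$$
\E|Z_1|=\int_{\mathbb{S}^{d-1}}|u_1|\,du\int_0^\infty r^de^{-\kappa_dr^d}\,dr
=2\kappa_{d-1}\cdot\frac{\Gamma(1+1/d)}{d\,\kappa_d^{1+1/d}}=c_d.
$$
\end{proof}

\section{Proofs}\label{sect:Proofs}

\subsection{The mean volume of the symmetric difference}\label{sect:Mean}

\begin{proof}[Proof of Theorem~\ref{thm:Mean}]
Put $t=\lambda^{-1/d}$. By Fubini's theorem and Lemma~\ref{lem:Z},
\begin{align*}
a(t)&:=\E\int\frac{|f(x+tZ)-f(x)|}{t}\,dx=\lambda^{1/d}\,\E\Vol(A\Delta A_\eta),\\
b(\eps)&:=\E\int|\langle\nabla f_\eps(x),Z\rangle|\,dx=c_d\int\|\nabla f_\eps\|\,dx.
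\end{align*}
Thus $\sup_\eps b(\eps)=c_d\Per(A)$ by Lemma~\ref{lem:Per}. Now write the difference quotient of $f_\eps$ as an average in two ways:
\begin{align*}
\frac{f_\eps(x+tZ)-f_\eps(x)}{t}
&=\int\frac{f(x-y+tZ)-f(x-y)}{t}\,\rho_\eps(y)\,dy\\
&=\int_0^1\langle\nabla f_\eps(x+stZ),Z\rangle\,ds.
\end{align*}
Averaging translates of a function does not increase its $L^1$ norm. Hence
\begin{equation}\label{eq:key}
\E\int\frac{|f_\eps(x+tZ)-f_\eps(x)|}{t}\,dx\le\min\{a(t),b(\eps)\}.
\end{equation}
As $\eps\to0$, the integrand in \eqref{eq:key} converges almost everywhere to that of $a(t)$. As $t\to0$, it converges to that of $b(\eps)$. Applying Fatou's lemma in each case, we get
$$
a(t)\le\sup_{\eps>0}b(\eps)\quad\text{for all }t,
\qquad
b(\eps)\le\liminf_{t\to0}a(t)\quad\text{for all }\eps.
$$
Therefore $\sup_{t>0}a(t)\le c_d\Per(A)\le\liminf_{t\to0}a(t)$, which is the theorem.
\end{proof}

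\subsection{Higher moments}\label{sect:Moments}

In this section $C$ denotes constants depending only on $n$ and $d$, and $\|Y\|_n=(\E|Y|^n)^{1/n}$. We use the Mecke formula \cite[Theorem 4.1]{LP}: for measurable $G\ge0$,
$$
\E\sum_{y\in\eta}G(\eta,y)=\lambda\int\E G(\eta\cup\{y\},y)\,dy.
$$
All the volumes in Section~\ref{sect:Results} are of the form
$$
X=X(\eta)=\Vol\{x\,:\,(x,N_\eta(x))\in S\}
$$
with a Borel set $S\subset\R^d\times\R^d$. By Lemma~\ref{lem:Z},
$$
\E X=m(\lambda):=\iint_S\lambda e^{-\lambda\kappa_d\|x-y\|^d}\,dx\,dy.
$$
Put $\mu=m(\lambda/2)$, and note that $\E X\le2\mu$.

\begin{proposition}\label{prop:Moments}
If $\mu<\infty$ and $n\ge2$, then
$$
0\le\E X^n-(\E X)^n\le C\mu\lambda^{-1}(\mu+\lambda^{-1})^{n-2}.
$$
\end{proposition}

\begin{proof}
The lower bound is Jensen's inequality. For the upper bound we show that, for $n\ge1$ with $\E X^n<\infty$,
\begin{equation}\label{eq:rec}
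\E X^{n+1}\le\E X\cdot\E X^n+C\mu\lambda^{-1}\big(\|X\|_n+\lambda^{-1}\big)^{n-1}.
\end{equation}
The case $n=1$ is the claim for the second moment. If the claim holds for the $n$-th moment, then $\|X\|_n\le C(\mu+\lambda^{-1})$, and \eqref{eq:rec} together with $\E X\le2\mu$ gives it for the next one.

Given $x$ and $y$, let $B$ be the open ball with centre $x$ and radius $r=\|x-y\|$. Put $s=\lambda\kappa_dr^d$ and $\eta'=(\eta\setminus B)\cup\{y\}$. We have
$$
X=\sum_{y\in\eta}\int\I\big((x,y)\in S,\ \eta\cap B=\emptyset\big)\,dx.
$$
Multiply by $X^n$ and apply the Mecke formula. Since $\eta\cap B$ and $\eta\setminus B$ are independent, we obtain
\begin{equation}\label{eq:bias}
\E X^{n+1}=\iint_S\lambda e^{-s}\,\E X(\eta')^n\,dx\,dy.
\end{equation}

The configurations $\eta$ and $\eta'$ agree outside the closure of $B$. So $N_{\eta'}(z)=N_\eta(z)$ whenever $\dist(z,\eta)<\|z-x\|-r$, and consequently
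$$
X(\eta')\le X(\eta)+W,\qquad W=\Vol\{z\,:\,\dist(z,\eta)\ge\|z-x\|-r\}.
$$
A point $z$ with $\|z-x\|\ge2r$ belongs to the last set only if $\dist(z,\eta)\ge\|z-x\|/2$, an event of probability $\exp(-2^{-d}\lambda\kappa_d\|z-x\|^d)$. Minkowski's integral inequality therefore yields
$$
\|W\|_n\le\kappa_d(2r)^d+\int\exp\Big(-\frac{\lambda\kappa_d\|z\|^d}{2^dn}\Big)\,dz=\frac K\lambda,
\qquad K=2^d(s+n)\ge1.
$$
It follows that
$$
\E X(\eta')^n\le\big(\|X\|_n+K\lambda^{-1}\big)^n\le\E X^n+nK^n\lambda^{-1}\big(\|X\|_n+\lambda^{-1}\big)^{n-1}.
$$
Insert this into \eqref{eq:bias}. Since $K^ne^{-s}\le Ce^{-s/2}$ and $\iint_S\lambda e^{-s/2}\,dx\,dy=2\mu$, we arrive at \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vol}]
For $S=\R^d\times A$ we have $X=\Vol(A_\eta)$ and $\E X=\mu=\Vol(A)$. If $\mu=0$, the bound in Proposition~\ref{prop:Moments} vanishes. Otherwise it is at most $C\mu^{n-1}\lambda^{-1}$ as soon as $\lambda\ge1/\mu$.
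\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Diff}]
For $S=(A\times A^c)\cup(A^c\times A)$ we have $X=\Vol(A\Delta A_\eta)$, and Theorem~\ref{thm:Mean} gives
\begin{equation}\label{eq:mu}
\mu\le2^{1/d}c_d\Per(A)\,\lambda^{-1/d}.
\end{equation}
Proposition~\ref{prop:Moments} now gives the assertion if $\Per(A)=0$ or $\lambda^{-1}\le\Per(A)\lambda^{-1/d}$. Suppose that $\Per(A)>0$. For $d\ge2$ the latter inequality holds for large $\lambda$. For $d=1$ it holds for all $\lambda$. Indeed, neither $A$ nor $A^c$ is a null set, so $f_\eps$ tends to $1$ at some point and to $0$ at another, and Lemma~\ref{lem:Per} shows that $\Per(A)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Var}]
For $n=2$, Proposition~\ref{prop:Moments} reads $\var X\le C\mu\lambda^{-1}$. The bound \eqref{eq:mu} holds for $A\times A^c$ and $A^c\times A$ as well as for their union. So each of $\Vol(A\setminus A_\eta)$, $\Vol(A_\eta\setminus A)$ and $\Vol(A\Delta A_\eta)$ has variance at most $C\Per(A)\lambda^{-1-1/d}$. Finally, $\Vol(A_\eta)=\Vol(A)+\Vol(A_\eta\setminus A)-\Vol(A\setminus A_\eta)$.
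\end{proof}

\end{document}
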